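\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\div}{\operatorname{div}}
\begin{document}

\begin{center}
{\Large\bf Electron Bubbles of Arbitrary Shape in Liquid Helium}

\medskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\section{Problem}

An excess electron in liquid helium clears a small cavity around itself, and at sufficiently negative pressure this bubble explodes. The familiar estimates of its radius and of the critical pressure \cite{McDonald} take the bubble to be a sphere, and infer its fate from the slope of an energy curve.

Treat the liquid as an ideal, incompressible dielectric with surface tension, which the electron cannot enter. Find the radius and the critical pressure when the cavity may have any shape and the polarization of the liquid is included.

Then let the liquid move, and let the electron obey the time-dependent Schr\"odinger equation. Find conditions on the pressure and energy under which a deformed bubble remains trapped, and conditions under which it must grow without limit.

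\section{Solution}

The bubble model goes back to Ferrell \cite{Ferrell}, and its critical pressure to Akulichev and Boguslavskii \cite{AB}. Later calculations of that pressure for the ground state add polarization, barrier penetration, a diffuse wall or tunneling \cite{Classen,Pi,BD}, but retain the sphere. Small deformations are treated in \cite{Gross}, and their possible effect on the critical pressure is noted in \cite{BD}.

Without polarization, the classical isoperimetric and Faber--Krahn inequalities show that the sphere has the least energy at fixed volume. With polarization this argument fails, because a deformed cavity can bring liquid closer to the charge. The closest results known to us concern Coulomb self-repulsion in place of polarization, where the ball is optimal for an unspecified small charge \cite{MMR,Top}. We prove an inequality with an explicit constant, large enough to cover real helium. Combined with a virial identity, it also controls motions far from spherical symmetry.

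\subsection{Model and Results}

We use Gaussian units with $\hbar=2m=1$. The cavity $\Omega$ is bounded and smooth, with area $A$ and volume $V=4\pi a^3/3$; this defines $a$ for any shape. The wave function $\psi$ is normalized and vanishes on the wall. We write $n=|\psi|^2$ and $T=\int|\nabla\psi|^2$.

Polarization is described by the continuum reaction field \cite{Jortner}. Let $\epsilon(x)$ equal 1 in $\Omega$ and $\epsilon>1$ in the liquid, and let $\phi,\phi_0$ be the decaying solutions of
\[
-\div(\epsilon(x)\nabla\phi)=4\pi n,\qquad -\nabla^2\phi_0=4\pi n .
\]
With $Y=\int n\phi$ and $D=\int n\phi_0$, polarization lowers the energy by
\begin{equation}
\Pi=\frac{e^2}{2}(D-Y)=\beta S,\qquad S=\frac{D-Y}{\chi},\qquad
\chi=1-\frac1\epsilon,\qquad \beta=\frac{\chi}{a_B},
\end{equation}
where $a_B=2/e^2$ is the Bohr radius. Setting $\beta=0$ recovers the model of \cite{McDonald}. At pressure $P$ and surface tension $\gamma$ the static energy is
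\begin{equation}
U_{\rm tot}=T-\Pi+\gamma A+PV .
\end{equation}
For the radial ground state in a sphere, Gauss' law gives $S=1/a$, and $U_{\rm tot}$ becomes
\begin{equation}
U(a)=\frac{\pi^2}{a^2}-\frac\beta a+4\pi\gamma a^2+\frac{4\pi}{3}Pa^3 .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it For every cavity, every wave function and every $\epsilon$,}
\begin{equation}
\Pi\le\frac\beta a+\frac{\beta a}{3}\left(T-\frac{\pi^2}{a^2}\right).\label{main}
\end{equation}

Thus for $\beta a<3$ any gain in polarization energy over the sphere costs more in kinetic energy. Define $a_c$ and $P_c$, in ordinary units, by
\begin{equation}
\frac{16\pi\gamma m}{\hbar^2}a_c^4+4\beta a_c=10\pi^2,\qquad
P_c=-\frac{\gamma}{a_c}\,\frac{8\pi^2-3\beta a_c}{5\pi^2-2\beta a_c}.\label{crit}
\end{equation}
From now on we assume $\beta a_c\le3$; for $^4$He, $\beta a_c\approx2.8$. For $P>P_c$, $U$ has a local minimum at some $a_1<a_c$. For $P_c<P<0$ it also has a local maximum at some $a_2>a_c$. We put $a_2=\infty$ for $P\ge0$.

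\medskip\noindent{\bf Theorem 2.} {\it Let $U_{\min}(a)$ be the infimum of $U_{\rm tot}$ over all shapes and wave functions at fixed volume. Then $U_{\min}=U$ for $\beta a\le3$. If $P>P_c$, $U_{\min}$ has a strict local minimum at $a_1$, attained only by the sphere in its ground state. If $P\le P_c$, $U_{\min}$ decreases strictly for all $a$.}

\medskip
For the motion, the liquid is connected and has density $\rho$ and velocity ${\bf u}=\nabla\Phi$, with $\Phi$ harmonic and vanishing at infinity. Let $\nu$ be the normal pointing out of the cavity, and $H$ the sum of the principal curvatures. The wall moves with normal velocity $v=\partial_\nu\Phi$, and
\begin{align}
i\partial_t\psi&=-\nabla^2\psi+e^2(\phi-\phi_0)\psi&&\text{in }\Omega,\label{schr}\\
\rho\left(\partial_t\Phi+\tfrac12u^2\right)&=P-P_w,\quad P_w=|\partial_\nu\psi|^2-f-\gamma H&&\text{on the wall}.\label{bern}
\end{align}
Here the electrostatic pull on the wall is
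\[
f=\frac{e^2(\epsilon-1)}{8\pi}\left(|\nabla_\tau\phi|^2+\frac{(\partial_\nu\phi)_{\rm in}^2}{\epsilon}\right),
\]
where $\tau$ denotes the tangential part. The electron is not assumed to follow its ground state. The energy and the virial are
\begin{equation}
E=K+U_{\rm tot},\qquad
J=-\rho\oint\Phi\,{\bf x}\cdot\nu+\int_\Omega{\bf x}\cdot{\bf j},
\end{equation}
with $K=\frac\rho2\int_{\rm liq}u^2$ and ${\bf j}={\rm Im}\,\bar\psi\nabla\psi$. Finally, put
\begin{equation}
W(a)=2U-aU'=\frac{4\pi^2}{a^2}-\frac{3\beta}{a}-\frac{4\pi}{3}Pa^3 .
\end{equation}

\medskip\noindent{\bf Theorem 3.} {\it Consider any smooth solution of these equations.}

(a) {\it Let $P>P_c$ and $\bar a=\min(a_2,3/\beta)$. If $a(0)<\bar a$ and $E<U(\bar a)$, then $a(t)<\bar a$ throughout the motion, and
\begin{equation}
K+\gamma(A-4\pi a^2)+\Big(1-\frac{\beta a}{3}\Big)\Big(T-\frac{\pi^2}{a^2}\Big)+\big(U(a)-U(a_1)\big)\le E-U(a_1).\label{trap}
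\end{equation}
All four terms on the left are nonnegative.}

(b) {\it Suppose that either}

\quad(i) {\it $P\le P_c$ and $E<E_*\equiv\frac12\min_aW(a)$, or}

\quad(ii) {\it $P_c<P<0$, $\beta a_2\le3$, $a(0)>a_2$ and $E<E_*\equiv U(a_2)$.}

\noindent{\it Then, whatever the shape or topology of the cavity,
\begin{equation}
\frac{dJ}{dt}\ge2(E_*-E)>0.\label{grow}
\end{equation}
If the solution stays smooth for all $t\ge0$ and the bubble stays star-shaped (${\bf x}\cdot\nu>0$), then its greatest radius $R(t)$ and its volume obey}
\begin{equation}
R\to\infty,\qquad \limsup_{t\to\infty}\frac Rt>0,\qquad \limsup_{t\to\infty}V=\infty .\label{explode}
\end{equation}

\subsection{Polarization Energy of an Arbitrary Cavity}

We prove Theorem 1. By scaling we take $a=1$, and since $|\nabla|\psi||\le|\nabla\psi|$ we may take $\psi\ge0$. The claim is then
\begin{equation}
T-3S\ge\pi^2-3.\label{scaled}
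\end{equation}

We use two standard facts about the symmetric decreasing rearrangement $\psi_*$, which lives on the unit ball $B$ \cite{LL}. Rearrangement does not increase $\int|\nabla\psi|^2$ (P\'olya--Szeg\H o), and it does not decrease the Coulomb energy $D$ (Riesz). The idea is to choose a trial potential that is a function of $\psi$, so that its field energy can be absorbed into $T$ before rearranging.

\paragraph{A trial potential.}
The field ${\bf F}=-\epsilon(x)\nabla\phi$ has divergence $4\pi n$, and
\[
4\pi Y=\int\frac{F^2}{\epsilon(x)}=(1-\chi)\int F^2+\chi\int_\Omega F^2 .
\]
Among fields with this divergence the vacuum field has the least energy, so $\int F^2\ge4\pi D$. For any $w\in H^1_0(\Omega)$, expanding $\int_\Omega|{\bf F}+\nabla w|^2\ge0$ gives $\int_\Omega F^2\ge8\pi\int nw-\int|\nabla w|^2$. Hence
\begin{equation}
S\le D-2\int nw+\frac1{4\pi}\int|\nabla w|^2 .\label{trial}
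\end{equation}
The choice $w=0$, together with the hydrogenic bound $\int n(x')\,dx'/|x-x'|\le\sqrt T$, gives a crude estimate, valid for all $a$, that we need later:
\begin{equation}
S\le D\le\sqrt T .\label{crude}
\end{equation}

\paragraph{Rearrangement.}
Let $L^2=4\pi/3$ and take $w=g(\psi)$, where $g(0)=0$ and $0\le g'\le L$. Define $h$ by $h(0)=0$ and $h'=(1-g'^2/L^2)^{1/2}$. Then (\ref{trial}) reads
\[
T-3S\ge\int|\nabla h(\psi)|^2+6\int\psi^2g(\psi)-3D .
\]
Since $h$ is nondecreasing, $h(\psi)$ rearranges to $h(\psi_*)$. The middle integral is unchanged by rearrangement. We may therefore replace $\psi$ by $\psi_*$ everywhere on the right.

Write
\[
y=-\psi_*'(r)\ge0,\qquad F_*=\frac1{r^2}\int_{B_r}\psi_*^2,
\]
and let $w_*=g(\psi_*)$. For the radial density, $D=1+\frac1{4\pi}\int_BF_*^2$ and $\int\psi_*^2w_*=-\frac1{4\pi}\int_BF_*w_*'$. Completing the square,
\[
T-3S\ge\int_B\left[y^2-\frac{(F_*+w_*')^2}{L^2}\right]-3 .
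\]
We choose $w_*(r)=\int_r^1\min(F_*,Ly)\,dr'$. Its decrease between any two radii lies between zero and $L$ times that of $\psi_*$, so it is indeed of the form $g(\psi_*)$ with an admissible $g$. With $Z=F_*/L$ we obtain
\begin{equation}
T-3S\ge I-3,\qquad I=\int_B\left[y^2-(Z-y)_+^2\right].\label{Idef}
\end{equation}

\paragraph{The radial problem.}
It remains to show that $I\ge\pi^2$. For any $s\ge Z$,
\begin{equation}
y^2-(Z-y)_+^2\ge2ys-s^2.\label{lin}
\end{equation}
This is clear for $y\ge Z$. For $y<Z$ the left side is $2yZ-Z^2$, and the right side decreases with $s$ for $s\ge y$.

Let $G$ be the Dirichlet Green operator of $-\nabla^2$ on $B$, and put $z=G\psi_*$. This function is positive and radially decreasing. By the Schwarz inequality,
\[
z\le z(0)=\int_B\frac{\psi_*}{4\pi}\Big(\frac1r-1\Big)\le\frac1{\sqrt{12\pi}} .
\]
Now take
\[
\sigma=\frac{\psi_*^2}{z},\qquad s=-(G\sigma)'=\frac1{4\pi r^2}\int_{B_r}\sigma .
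\]
The function $\sigma$ is square integrable, because $\psi_*\in L^6$, and near the wall $\psi_*^2\le C(1-r)$ while $z\ge c(1-r)$. Since $\sigma\ge\sqrt{12\pi}\,\psi_*^2$, we have $s\ge Z$. This step fixes the constant 3.

Integrating (\ref{lin}) gives $I\ge2\int\sigma\psi_*-\int\sigma G\sigma$. Write $\sigma=\mu\psi_*$ with $\mu=\psi_*/z$. The kernel of $G$ is positive and symmetric, so the inequality $2\mu(x)\mu(x')\le\mu(x)^2+\mu(x')^2$ yields
\[
\int\sigma G\sigma\le\int\mu^2\psi_*z=\int\frac{\psi_*^3}{z}=\int\sigma\psi_* .
\]
Therefore
\[
I\ge\int\frac{\psi_*^3}{z}\ge\frac{\left(\int\psi_*^2\right)^2}{\int\psi_*G\psi_*}\ge\pi^2,
\]
by the Schwarz inequality and because the largest eigenvalue of $G$ is $1/\pi^2$. This proves (\ref{scaled}) and Theorem 1.

\subsection{Bubble Radius and Critical Pressure}

For the sphere,
\[
U'=4\pi a^2(P-P_{\rm eq}),\qquad P_{\rm eq}(a)=\frac{2\pi^2-\beta a}{4\pi a^5}-\frac{2\gamma}{a}.
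\]
The quantity $4\pi a^6P_{\rm eq}'=8\pi\gamma a^4+4\beta a-10\pi^2$ increases with $a$. Hence $P_{\rm eq}$ falls from $+\infty$ to a single minimum, given by (\ref{crit}), and then rises toward zero. The radii $a_1$ and $a_2$ are the roots of $P_{\rm eq}=P$.

For any other shape, Theorem 1 gives
\begin{equation}
U_{\rm tot}\ge U(a)+\gamma(A-4\pi a^2)+\Big(1-\frac{\beta a}{3}\Big)\Big(T-\frac{\pi^2}{a^2}\Big).\label{coer}
\end{equation}
The isoperimetric and Faber--Krahn inequalities state that $A\ge4\pi a^2$ and $T\ge\pi^2/a^2$, with equality only for a sphere and for its ground state, respectively. Thus $U_{\min}=U$ for $\beta a\le3$, which proves Theorem 2 for $P>P_c$.

To control larger bubbles we need one more estimate.

\medskip\noindent{\bf Lemma.} {\it In case (i) of Theorem 3, every cavity and wave function obey
\begin{equation}
4T-3\Pi-PV\ge2E_* .\label{lemma}
\end{equation}
In case (ii) the same holds whenever $a\ge a_2$.}

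\medskip
To prove it, note that $a^3W'=4\pi|P|a^5+3\beta a-8\pi^2$ increases with $a$, so $W$ has a single minimum. In case (i) let $a_*$ be its position. Since $W'=U'-aU''$ vanishes at $a_c$ when $P=P_c$, and increases with $|P|$, we have $a_*\le a_c$. In case (ii) let $a_*=a_2$, where $W'>0$. In both cases
\[
2E_*=W(a_*),\qquad a_*\le3/\beta,\qquad W'(a_*)\ge0 .
\]

For $\beta a\le4$, Theorem 1 gives
\[
4T-3\Pi-PV\ge W(a)+(4-\beta a)\Big(T-\frac{\pi^2}{a^2}\Big)\ge W(a)\ge W(a_*).
\]

For $\beta a>4$ we compare with $W(3/\beta)\ge W(a_*)$. The condition $W'(3/\beta)\ge0$ says that $4\pi|P|/3\ge(8\pi^2-9)\beta^5/729>0.095\,\beta^5$. Also $4\pi^2/9-1<3.39$. Put $k=\sqrt T/\beta\ge\pi/\beta a$. By (\ref{crude}),
\[
\frac{4T-3\Pi-PV-W(3/\beta)}{\beta^2}\ge4k^2-3k+0.095\left[(\beta a)^3-27\right]-3.39 .
\]
If $\beta a\le4\pi/3$, then $k\ge3/4$ and the right side exceeds $0+3.51-3.39>0$. Otherwise it exceeds $-9/16+4.41-3.39>0$. This proves the Lemma.

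Now let $P\le P_c$. Then $U$ decreases strictly, and so does $U_{\min}$ for $a\le a_c$. For $a>a_c$,
\begin{equation}
U_{\min}(a)\le U(a)<U(a_*)\le\tfrac12W(a_*)=E_* .\label{below}
\end{equation}
Dilate any configuration by a factor $\lambda$, keeping $\psi$ normalized. The terms $T,\Pi,A,V$ scale as $\lambda^{-2},\lambda^{-1},\lambda^2,\lambda^3$, so by the Lemma
\[
\lambda\frac{dU_{\rm tot}}{d\lambda}=2U_{\rm tot}-(4T-3\Pi-PV)\le2(U_{\rm tot}-E_*).
\]
Hence $U_{\min}(\lambda a)-E_*\le\lambda^2[U_{\min}(a)-E_*]$ for $\lambda>1$. The bracket is finite by (\ref{crude}) and negative by (\ref{below}), so $U_{\min}$ decreases strictly for $a>a_c$ as well. This completes Theorem 2.

\subsection{Trapping and the Virial}

Equations (\ref{schr})--(\ref{bern}), and the usual formula for the work done in displacing a dielectric boundary, give
\begin{align*}
\frac{dK}{dt}&=\oint(P_w-P)v, &\frac{d}{dt}(\gamma A+PV)&=\oint(\gamma H+P)v,\\
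\frac{dT}{dt}&=-\oint|\partial_\nu\psi|^2v-e^2\!\int(\phi-\phi_0)\partial_tn,
&-\frac{d\Pi}{dt}&=\oint fv+e^2\!\int(\phi-\phi_0)\partial_tn .
\end{align*}
These sum to zero, so $E$ is conserved. By (\ref{coer}), the continuous function $a(t)$ cannot reach any value $a\le3/\beta$ at which $U(a)>E$. This proves Theorem 3(a), with (\ref{trap}) following from (\ref{coer}). It also shows that $a(t)>a_2$ throughout the motion in case (ii).

Virial identities for nonspherical gas bubbles are due to Benjamin \cite{Benjamin}; see also \cite{OP}. We need one that includes the electron and the field, and that can be localized. For a smooth vector field ${\bf X}$, either compactly supported or equal to ${\bf x}$, put
\[
J_X=-\rho\oint\Phi\,{\bf X}\cdot\nu+\int_\Omega{\bf X}\cdot{\bf j}.
\]

The time derivative of the first term is
\[
-\rho\oint\left[\partial_t\Phi\,{\bf X}\cdot\nu+v\div(\Phi{\bf X})\right].
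\]
By (\ref{bern}) and the divergence theorem in the liquid, this equals
\[
\oint(P_w-P){\bf X}\cdot\nu+\rho\int_{\rm liq}\left[\nabla{\bf X}:{\bf u}{\bf u}+\tfrac12u^2\div{\bf X}+\Phi\,{\bf u}\cdot\nabla\div{\bf X}\right].
\]

For the electron, (\ref{schr}) gives
\[
\partial_t{\bf j}+\div\Sigma=-e^2n\nabla(\phi-\phi_0),\qquad
\Sigma=2{\rm Re}\,\nabla\bar\psi\nabla\psi-\tfrac12(\nabla^2n){\bf 1}.
\]
On the wall, ${\bf j}=0$, $\nabla n=0$ and $\Sigma\nu=|\partial_\nu\psi|^2\nu$.

For the field, the difference of Maxwell stresses
\[
M=\frac{e^2}{4\pi}\left[\epsilon(x)\big(\nabla\phi\nabla\phi-\tfrac12|\nabla\phi|^2{\bf 1}\big)-\big(\nabla\phi_0\nabla\phi_0-\tfrac12|\nabla\phi_0|^2{\bf 1}\big)\right]
\]
obeys $\div M=-e^2n\nabla(\phi-\phi_0)-f\nu\,\delta_{\rm wall}$.

Adding these balances, and using $\oint H\,{\bf X}\cdot\nu=\oint\div_\tau{\bf X}$, we find
\begin{align}
\frac{dJ_X}{dt}={}&\rho\int_{\rm liq}\left[\nabla{\bf X}:{\bf u}{\bf u}+\tfrac12u^2\div{\bf X}+\Phi\,{\bf u}\cdot\nabla\div{\bf X}\right]\nonumber\\
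&+\int_\Omega\left[2{\rm Re}\,\nabla{\bf X}:\nabla\bar\psi\nabla\psi+\tfrac12\nabla n\cdot\nabla\div{\bf X}\right]\nonumber\\
&-\int\nabla{\bf X}:M-\gamma\oint\div_\tau{\bf X}-P\int_\Omega\div{\bf X}.\label{local}
\end{align}
For ${\bf X}={\bf x}$ the omitted surface terms at radius $r\to\infty$ are $O(1/r)$, and the right side is $5K+2T-\Pi-2\gamma A-3PV$.

A deformed bubble may have a very large area, so this expression has no evident sign. But energy conservation eliminates the area:
\begin{equation}
\frac{dJ}{dt}=7K+(4T-3\Pi-PV)-2E .\label{virial}
\end{equation}
The Lemma now gives (\ref{grow}). In particular, under the hypotheses of Theorem 3(b) there is no equilibrium and no periodic motion of any shape.

[Using an energy threshold to fix the sign of a virial is the method of Payne and Sattinger \cite{PS} and Glassey \cite{Glassey} for nonlinear wave equations. Alazard and Zuily \cite{AZ} use a virial to prove growth in the Rayleigh--Taylor problem. The localization below is in the spirit of \cite{OT}.]

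\subsection{Growth Without Limit}

Suppose that the solution is smooth for all $t\ge0$ and star-shaped, with wall $r=b(\omega)$ for unit vectors $\omega$. Let $\delta=2(E_*-E)$, and let $c,C$ denote positive constants independent of time. From (\ref{crude}) and energy conservation,
\begin{equation}
K+T+A\le C(1+V).\label{apriori}
\end{equation}
Along each ray in the liquid, the Schwarz and Hardy inequalities give
\begin{equation}
b\,\Phi(b\omega)^2\le\int_b^\infty(\partial_r\Phi)^2r^2dr,\qquad
\int_b^\infty\Phi^2dr\le4\int_b^\infty(\partial_r\Phi)^2r^2dr.\label{ray}
\end{equation}

\paragraph{The radius.}
On the wall ${\bf x}\cdot\nu\,dA=b^3d\omega$, and $\int b^5d\omega\le3VR^2$. Hence
\begin{equation}
|J|\le R\left(\sqrt{6\rho VK}+\sqrt T\right)\le CR(1+R^3).\label{Jbound}
\end{equation}
Since $J\ge J(0)+\delta t$, it follows that $R\to\infty$.

Equations (\ref{crude}) and (\ref{virial}) also give $dJ/dt\ge7K+T+|P|V-C$. A suitable weighted average of this bound and $dJ/dt\ge\delta$ is $dJ/dt\ge c(1+K+T+V)$. By (\ref{Jbound}), then, $dJ/dt\ge c|J|/R$. If $R/t$ tended to zero, $J$ would grow faster than every power of $t$, contradicting (\ref{Jbound}).

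\paragraph{The volume.}
We must still exclude a bubble of bounded volume that merely sends out a long spike. Suppose $V$ is bounded. Then so are $K,T,A$ and $D$.

Let $\Theta(r)$ be the solid angle of the directions in which $b>r$. It is nonincreasing, and $\Theta\le3V/r^3\le2\pi$ for large $r$. By the isoperimetric inequality on the sphere, the wall then meets the sphere of radius $r$ in curves of length at least $r\sqrt{2\pi\Theta}$. Integrating from $r/2$ to $r$ gives $A\ge cr^2\sqrt{\Theta(r)}$. Thus $\Theta\le C/r^4$, and the volume of the bubble beyond radius $r$ is at most $C/r$.

Since $\psi$ is bounded in $L^6$, H\"older's inequality shows that the $L^1$ and $L^{6/5}$ norms of $n$ beyond radius $r$ also tend to zero, uniformly in time.

Take a smooth function $0\le\theta\le1$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. With lengths in a fixed unit, put
\[
\xi=\theta\big((\ln r)/N\big),\qquad {\bf X}=\xi^2{\bf x}.
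\]
Then $\nabla{\bf X}=\xi^2{\bf 1}+O(1/N)$ and $|\nabla\div{\bf X}|\le C/Nr$. Write $o(1)$ for terms that vanish as $N\to\infty$, uniformly in time. We estimate the terms of (\ref{local}) in turn.

\begin{itemize}
\item The liquid term is $\frac52\rho\int\xi^2u^2+o(1)$, by (\ref{ray}).
\item The electron term is $2\int\xi^2|\nabla\psi|^2+o(1)$, by Hardy's inequality $\int|\psi|^2/r^2\le4T$.
\item The field term is $\frac{e^2}{8\pi}\int\xi^2\big(\epsilon(x)|\nabla\phi|^2-|\nabla\phi_0|^2\big)+o(1)$. Here
\[
\int\xi^2\epsilon(x)|\nabla\phi|^2=4\pi\int\xi^2n\phi-\int\epsilon(x)\phi\nabla\phi\cdot\nabla\xi^2=4\pi Y+o(1),
\]
by the Hardy and Sobolev inequalities for $\phi$ and the small tail of $n$. The same holds for $\phi_0$ and $D$, so the field term is $-\Pi+o(1)$.
\item The surface term is at least $-2\gamma A-o(1)$.
\item The pressure term is $-3PV+o(1)$, since the distant volume is small.
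\end{itemize}
Adding $2E$ and dropping the nonnegative liquid terms,
\[
\frac{dJ_X}{dt}+2E\ge2\int\xi^2|\nabla\psi|^2+2T-3\Pi-PV-o(1).
\]

Consider the normalized function $\tilde\psi=\xi\psi/\|\xi\psi\|_2$ in the same cavity. Its kinetic energy is $\tilde T=\int\xi^2|\nabla\psi|^2+o(1)\le T+o(1)$. Its density differs from $n$ by $o(1)$ in $L^{6/5}$. The quadratic forms $Y$ and $D$ obey $0\le Y\le D\le C\|n\|_{6/5}^2$ for every cavity, so $\tilde\Pi=\Pi+o(1)$. Applying the Lemma to $\tilde\psi$,
\[
\frac{dJ_X}{dt}\ge4\tilde T-3\tilde\Pi-PV-2E-o(1)\ge\delta-o(1).
\]
For a large fixed $N$ this forces $J_X\to\infty$. But ${\bf X}$ has compact support, so (\ref{apriori}) and (\ref{ray}) bound $J_X$ for all time. This contradiction completes the proof of (\ref{explode}), and of Theorem 3.

\subsection{Application to Helium}

For $^4$He we take $\gamma=0.375$ erg/cm$^2$ and $\epsilon=1.057$, so that $\beta=0.102$ \AA$^{-1}$. Then
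\[
a_1(P=0)=18.4\ \text{\AA},\qquad a_c=27.4\ \text{\AA},\qquad P_c=-2.20\ \text{bar}.
\]
Since $\beta a_c=2.8<3$, these values hold within the model with no restriction on shape. For $\beta=0$ they become 18.9 \AA, 28.3 \AA\ and $-2.12$ bar, and (\ref{crit}) reduces to the formula $P_c=-8\gamma/5a_c$ of \cite{McDonald}.

[The measured threshold at low temperature is about $-1.9$ bar \cite{Classen}. The theorems do not improve the agreement with experiment. They show that the spherical assumption introduces no error in the static threshold of this model, which omits the thickness and penetrability of the wall, the pressure dependence of $\gamma$, dissipation and tunneling.]

The energy condition in Theorem 3(b) covers the case of physical interest. For $P<P_c$ we have $U(a_c)<E_*$, so it includes the critical bubble together with all sufficiently small disturbances of its shape, flow and wave function. Moreover, any given initial state meets the condition once $P$ is negative enough, since $E$ falls linearly with $|P|$ while $E_*>0$.

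The threshold $E_*$ is sharp at $P=P_c$ and in case (ii), where a sphere at rest on the barrier has $E=E_*$. Some condition is also needed below $P_c$: for $\beta=0$, two spheres that each hold half of $|\psi|^2$ remain at rest down to $2^{1/4}P_c$. Case (ii) covers all of $P_c<P<0$ when $\beta=0$, but for helium only pressures within about 1\% of $P_c$. Parts (a) and (b)(i) have no such restriction.

We have not proved that smooth solutions exist or persist. Beyond the critical pressure, Theorem 3 states that a bubble with $E<E_*$ must lose smoothness, cease to be star-shaped about the origin, or grow without limit in both radius and volume.

\end{document}
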